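\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\U}{\mathbf{U}_{\beta,N}}
\newcommand{\HC}{\mathcal{H}^s_\infty}
\newcommand{\ol}{\overline}

\begin{document}

\title[The dimension formula for unique beta expansions]
{A short proof of the dimension formula for unique beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an integer $N\ge2$ and a base $\beta\in(1,N)$, let $\U$ consist of the
numbers that can be written in exactly one way as $\sum_{i\ge1}d_i\beta^{-i}$
with digits in $\{0,1,\dots,N-1\}$. Kong and Li proved that on each admissible
interval $[\beta_L,\beta_U]$ the Hausdorff dimension of $\U$ equals
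$h(Z)/\log\beta$, where $Z$ is a subshift of finite type that does not depend
on $\beta$. We give a short proof from the definitions, which treats all bases
of the closed interval at once. Its main step is an inequality between two
Hausdorff contents. This replaces the induction over subintervals and the
continuity theorem of the original proof, as well as the classification and
recoding of expansions used in later work.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an integer $N\ge2$ and a base $\beta\in(1,N)$. A sequence $d=(d_i)$ with
digits in $\{0,1,\dots,N-1\}$ is a \emph{$\beta$-expansion} of the number
\[
\Pi_\beta(d):=\sum_{i=1}^\infty\frac{d_i}{\beta^i}.
\]
These expansions go back to R\'enyi \cite{Renyi} and Parry \cite{Parry}. A
number may have many of them, and we write $\U$ for the set of numbers that
have exactly one.

Erd\H{o}s, Jo\'o and Komornik \cite{EJK} described unique expansions by
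lexicographic inequalities. For $N=2$, Glendinning and Sidorov \cite{GS} showed
that $\dim_H\U$ is zero up to and including the Komornik--Loreti constant, and
positive beyond it (see \cite{dVK,KLD} for larger alphabets). Dar\'oczy and
K\'atai \cite{DK} and Kall\'os \cite{Kallos1,Kallos2} computed the dimension
for special families of bases. Then Kong and Li \cite[Theorem 2.6]{KL} proved
that
\begin{equation}\label{eq:formula}
\dim_H\U=\frac{h(Z_t)}{\log\beta}
\end{equation}
on the admissible interval $[\beta_L,\beta_U]$ generated by a block $t$, where
$Z_t$ is an explicit subshift of finite type. They also showed that these
intervals contain almost every base between the Komornik--Loreti constant
and $N$.

Kong and Li cut $[\beta_L,\beta_U)$ into infinitely many subintervals. On each
of them they apply the theory of graph-directed sets \cite{MW} to a new block,
whose admissibility comes from inequalities for generalized Thue--Morse
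sequences. To reach $\beta_U$ they use the continuity of $\beta\mapsto\dim_H\U$,
a theorem of Komornik, Kong and Li \cite{KKL}. Allaart and Kong \cite{AK1} later
found a gap in the proof of that theorem and supplied a different proof.

Later work offers two other routes. The first combines the general relation
between dimension and entropy \cite{KKL,AK1} with the results on entropy
plateaus of Alcaraz Barrera, Baker and Kong \cite{ABK}, which were streamlined
by Allaart \cite{A2}. The second is shorter, and is the closest to ours. It
consists in showing that the unique expansions gained between $\beta_L$ and
$\beta_U$ form a set of dimension zero. Kong, Li, L\"u and de Vries
\cite[Lemma 3.4]{KLLV}, following \cite{KLD}, sketched this for maximal
admissible intervals. They list all possible tails as infinite products of
Thue--Morse blocks, and omit the covering estimate for the resulting set.
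Allaart \cite[Theorem 1.5]{A1} obtained dimension zero for the expansions that
are gained at $\beta_U$ itself. Allaart and Kong
\cite[Theorem 2 and its corollary]{AK2} recoded the new expansions as binary
sequences, which reduces the question to the theorem of Glendinning and Sidorov.

In this paper we take the second route, but we do not list, count or recode the
new expansions. Up to countably many similar copies, they are accounted for by
the first of a sequence of sets $E_0,E_1,\dots$ whose diameters tend to zero.
Each $E_k$ is covered by $E_{k+1}$ and one small copy of $E_k$ itself. For every
$s>0$ this gives
\[
(1-r^{2^k})\,\HC(E_k)\le\HC(E_{k+1})
\]
with some $r\in(0,1)$, where $\HC$ is Hausdorff content. Since
$\prod_k(1-r^{2^k})>0$, the set $E_0$ has dimension zero. We have not seen this
argument used for the problem before. With it, \eqref{eq:formula} can be proved
without any of the theorems quoted above, without the lexicographic
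characterizations of expansions, and without any inequality between a
Thue--Morse sequence and its shifts.

The other ideas in the proof are known, and we prove the little that we need of
each. The fact that a Thue--Morse block has only two possible continuations goes
back to \cite{GS}, and appears in the present form in the proof of
\cite[Lemma 3.4]{KLLV}. Lemmas \ref{lem:tail} and \ref{lem:range} adapt
classical arguments from \cite{Parry,EJK}. Bounding $\dim_H\U$ from below by
means of $Z_t$ is the approach of \cite{KL}, and Lemma \ref{lem:dimZ} is
Furstenberg's argument \cite[Proposition III.1]{F}.

Section \ref{sec:main} contains the definitions and the statement of the
theorem. In Section \ref{sec:unique} we compare unique expansions with two
subshifts. The theorem is proved in Section \ref{sec:proof}, and
Section \ref{sec:examples} gives two special cases.

\section{Preliminaries and main result}\label{sec:main}

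Put $M=N-1$. A \emph{block} is a finite string of digits from $\{0,\dots,M\}$.
Sequences, and blocks of equal length, are compared lexicographically. We write
$\sigma$ for the left shift, and call $\sigma^nd$, $n\ge0$, the \emph{tails}
of $d$. The \emph{reflection} $\ol d$ of a block or sequence $d$ is obtained by
replacing each digit $d_i$ with $M-d_i$. Reflection reverses the order. If the
last digit of a block $u$ is less than $M$, then $u^+$ denotes $u$ with that
digit increased by one. Note that no block of the same length lies strictly
between $u$ and $u^+$.

For $\beta\in(1,N]$ the \emph{quasi-greedy expansion} $\alpha(\beta)=(\alpha_i)$
of $1$ is the $\beta$-expansion of $1$ obtained by choosing, for
$n=1,2,\dots$, the largest digit $\alpha_n$ such that
$\sum_{i=1}^n\alpha_i\beta^{-i}<1$. The next three definitions are those
of \cite{KL}.

\begin{definition}\label{def:block}
A block $t=t_1\cdots t_p$ with $t_p<M$ is \emph{admissible} if
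\[
\ol t\le t_i\cdots t_p\,t_1\cdots t_{i-1}
\quad\text{and}\quad
(t_i\cdots t_p)^+\,\ol{t_1\cdots t_{i-1}}\le t^+
\qquad(1\le i\le p).
\]
\end{definition}

\begin{definition}\label{def:TM}
For such a block, put
\[
w_0=t^+,\qquad w_{k+1}=w_k\,(\ol{w_k})^+\quad(k\ge0).
\]
The block $w_k$ has length $2^kp$ and ends with a nonzero digit. The
\emph{generalized Thue--Morse sequence} $\theta$ is the sequence that has every
$w_k$ as a prefix.
\end{definition}

\begin{definition}\label{def:interval}
An interval $[\beta_L,\beta_U]\subset(1,N]$ is the \emph{admissible interval
generated by} the admissible block $t$ if $\alpha(\beta_L)=t^\infty$ and
$\alpha(\beta_U)=\theta$.
\end{definition}

Here $\beta_U<N$, because $\alpha(N)=M^\infty$ while $\theta$ contains both
$w_0$ and $\ol{w_0}$. Let
\[
Z_t:=\{d:\ \ol t\le d_{n+1}\cdots d_{n+p}\le t\ \text{ for all }n\ge0\}.
\]
This set is compact in the product topology, and is mapped into itself by
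$\sigma$ and by reflection. It contains $t^\infty$, since by
Definition \ref{def:block} each cyclic permutation of $t$ is at least $\ol t$
and less than $t^+$. Its \emph{topological entropy} is
$h(Z_t)=\lim_{n\to\infty}\frac1n\log\#B_n$, where $B_n$ is the set of prefixes
of length $n$ of sequences in $Z_t$.

\begin{theorem}[Kong and Li {\cite[Theorem 2.6]{KL}}]\label{th:main}
Let $N\ge2$, and let $[\beta_L,\beta_U]$ be the admissible interval generated
by $t$. Then
\[
\dim_H\U=\frac{h(Z_t)}{\log\beta}
\qquad\text{for every }\beta\in[\beta_L,\beta_U].
\]
\end{theorem}

The existence of the admissible intervals, the arithmetic nature of their
endpoints and the size of their union are the subject of separate results
\cite[Theorems 2.3 and 2.5]{KL}, which we neither use nor reprove.

\section{Properties of unique expansions}\label{sec:unique}

From now on we fix $\beta\in[\beta_L,\beta_U]$ and write $\Pi=\Pi_\beta$,
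$Z=Z_t$ and
\[
\gamma:=\frac{M}{\beta-1}>1.
\]
For a block $u$ of length $n\ge0$ let
$f_u(x)=\sum_{i=1}^nu_i\beta^{-i}+\beta^{-n}x$. Then
\[
\Pi(ud)=f_u(\Pi(d))\quad\text{and}\quad\Pi(\ol d)=\gamma-\Pi(d).
\]
The range of $\Pi$ is the whole interval $[0,\gamma]$. Indeed, the intervals
$[j,j+\gamma]$, $0\le j\le M$, cover $[0,\beta\gamma]$. So for each
$x\in[0,\gamma]$ there is a digit $j$ with $\beta x-j\in[0,\gamma]$, and
repeating this choice produces an expansion of $x$.

First we use $\beta\le\beta_U$ to show that unique expansions end in the set
\[
V:=\{d:\ \ol\theta\le\sigma^nd\le\theta\ \text{ for all }n\ge0\}.
\]
Like $Z$, this set is mapped into itself by $\sigma$ and by reflection.

\begin{lemma}\label{lem:tail}
If $\Pi(d)\in\U$ and $d\notin\{0^\infty,M^\infty\}$, then $d$ has a tail in $V$.
\end{lemma}

\begin{proof}
Put $x_n=\Pi(\sigma^nd)$. If $d_n<M$, then $x_n<1$. Otherwise
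$(d_1\cdots d_n)^+$, followed by an expansion of $x_n-1$, would be a second
expansion of $\Pi(d)$. If $d_n=M$ and $x_{n-1}<1$, then
$x_n=\beta x_{n-1}-M<1$ as well. Since $d\ne M^\infty$, it follows that $x_n<1$
for all large $n$.

On the other hand, suppose that a sequence $e>\theta$ first differs from
$\theta$ at position $j$. The maximality of the digit $\theta_j$ in
$\alpha(\beta_U)=\theta$ gives
\[
\Pi(e)\ge\sum_{i=1}^je_i\beta_U^{-i}\ge1.
\]
Hence $\sigma^nd\le\theta$ for all large $n$. The same argument applies to
$\ol d$, which is the unique expansion of $\gamma-\Pi(d)$, and yields
$\sigma^nd\ge\ol\theta$ for all large $n$.
\end{proof}

Next we use $\beta\ge\beta_L$ to locate $\Pi(Z)$.

\begin{lemma}\label{lem:range}
For $z\in Z$ we have $\gamma-1\le\Pi(z)\le1$. Both inequalities are strict if
$z\notin\{t^\infty,\ol t^{\,\infty}\}$.
\end{lemma}

\begin{proof}
Put $a=t^\infty$. Then $\Pi(a)\le\Pi_{\beta_L}(a)=1$. As $a$ has infinitely many
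nonzero digits, all partial sums of $\Pi(a)$ are less than $1$. Let
$z\in Z\setminus\{a\}$. Cutting $z$ into blocks of length $p$ shows that $z<a$.
If they first differ at position $n$, then $z_n\le a_n-1$, and therefore
\begin{equation}\label{eq:max}
\Pi(z)-1<\beta^{-n}\big(\Pi(\sigma^nz)-1\big)\le\beta^{-n}(S-1),
\qquad\text{where }S:=\max_Z\Pi.
\end{equation}
If $S>1$, then the maximum is attained at some $z\ne a$, and \eqref{eq:max}
gives $S-1<\beta^{-n}(S-1)$, which is impossible. So $S\le1$, and now
\eqref{eq:max} shows that $\Pi(z)<1$ for every $z\in Z\setminus\{a\}$. The lower
bounds follow by reflection.
\end{proof}

\begin{proposition}\label{prop:sep}
The set $\Pi(Z)\setminus\U$ is at most countable. Moreover, if $z,e\in Z$ first
differ at position $n$, then
\begin{equation}\label{eq:sep}
|\Pi(z)-\Pi(e)|\ge(\gamma-1)\beta^{-n}.
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in Z$, and let $e$ be any sequence that first differs from $z$ at
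position $n$. Then
\[
\beta^n|\Pi(z)-\Pi(e)|\ge1-|\Pi(\sigma^nz)-\Pi(\sigma^ne)|.
\]
If $e\in Z$, then $\Pi(\sigma^nz)$ and $\Pi(\sigma^ne)$ both lie in
$[\gamma-1,1]$, which gives \eqref{eq:sep}.

Now let $e$ be arbitrary, and suppose that neither $t^\infty$ nor
$\ol t^{\,\infty}$ is a tail of $z$. This excludes only countably many $z$. Then
$\Pi(\sigma^nz)\in(\gamma-1,1)$ and $\Pi(\sigma^ne)\in[0,\gamma]$, so the
right-hand side above is positive. Hence $\Pi(z)\in\U$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

For $s>0$, the \emph{Hausdorff content} $\HC(E)$ of a set $E\subset\mathbb R$ is
the infimum of $\sum_j|I_j|^s$ over all finite or countable covers of $E$ by open
intervals $I_j$. It is monotone and subadditive, it is at most
$(\operatorname{diam}E)^s$, and a similarity of ratio $\rho$ multiplies it by
$\rho^s$. It vanishes exactly when the $s$-dimensional Hausdorff measure does,
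because a cover with $\sum_j|I_j|^s<\delta^s$ consists of intervals shorter
than $\delta$.

The following proposition is the main step. For $k\ge0$ put
\[
E_k:=\{\Pi(d):\ d\in V\text{ begins with }w_k\}.
\]

\begin{proposition}\label{prop:zero}
$\dim_HE_0=0$.
\end{proposition}

\begin{proof}
Let $d=w_ke\in V$, and let $v$ be the prefix of $e$ of length $2^kp$. From
$e\ge\ol\theta$ we get $v\ge\ol{w_k}$, and from $d\le\theta$ we get
$v\le(\ol{w_k})^+$. So $v$ is one of these two blocks. If $v=(\ol{w_k})^+$, then
$d$ begins with $w_{k+1}$. If $v=\ol{w_k}$, then $\ol e\in V$ begins with $w_k$,
so that $\Pi(e)\in\gamma-E_k$. Thus
\begin{equation}\label{eq:incl}
E_k\subseteq E_{k+1}\cup f_{w_k}(\gamma-E_k).
\end{equation}

Fix $s>0$, and put $r=\beta^{-ps}<1$ and $m_k=\HC(E_k)$. Since
$E_k\subseteq f_{w_k}([0,\gamma])$, we have $m_k\le\gamma^sr^{2^k}<\infty$. By
\eqref{eq:incl},
\[
m_k\le m_{k+1}+r^{2^k}m_k,
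\qquad\text{that is,}\qquad
(1-r^{2^k})\,m_k\le m_{k+1}.
\]
Consequently
\[
m_0\prod_{j=0}^{k-1}(1-r^{2^j})\le m_k\le\gamma^sr^{2^k}\longrightarrow0
\qquad(k\to\infty).
\]
The product has a positive limit, because $\sum_jr^{2^j}<\infty$. Hence $m_0=0$
for every $s>0$.
\end{proof}

It remains to find the dimension of $\Pi(Z)$. In view of \eqref{eq:sep} this is
an instance of Furstenberg's theorem on subshifts \cite{F}. We include the
argument.

\begin{lemma}\label{lem:dimZ}
$\dim_H\Pi(Z)=h(Z)/\log\beta$.
\end{lemma}

\begin{proof}
For each $n$, the set $\Pi(Z)$ is covered by $\#B_n$ intervals of length
$\gamma\beta^{-n}$. So $\dim_H\Pi(Z)\le h(Z)/\log\beta$.

Conversely, let $s>\dim_H\Pi(Z)$ and put $c=\gamma-1>0$. By compactness, we can
cover $\Pi(Z)$ by finitely many open intervals $I_j$, each meeting $\Pi(Z)$, with
$\sum_j|I_j|^s<(c/\beta)^s$. Define integers $n_j\ge1$ by
$c\beta^{-n_j-1}\le|I_j|<c\beta^{-n_j}$. Then
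\[
q:=\sum_j\beta^{-sn_j}<1.
\]
By \eqref{eq:sep}, all $z\in Z$ with $\Pi(z)\in I_j$ have the same prefix $u_j$
of length $n_j$. So every sequence in $Z$ begins with some $u_j$. As
$\sigma Z\subseteq Z$, it is an infinite concatenation of these blocks.

Let $\ell=\max_jn_j$. Each element of $B_n$ is then a prefix of a concatenation
$u_{j_1}\cdots u_{j_k}$ of length less than $n+\ell$, and distinct elements give
distinct concatenations. Therefore
\[
\#B_n\cdot\beta^{-s(n+\ell)}
\le\sum_{k\ge1}\ \sum_{j_1,\dots,j_k}\beta^{-s(n_{j_1}+\dots+n_{j_k})}
=\frac q{1-q}
\]
for all $n$. This gives $h(Z)\le s\log\beta$, and we let $s$ decrease to
$\dim_H\Pi(Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Proposition \ref{prop:sep} we have $\dim_H\U\ge\dim_H\Pi(Z)$.

For the reverse inequality, let $d\in V$. Each block of length $p$ in $d$ lies
between $\ol{t^+}$ and $t^+$. If neither of these two blocks occurs in $d$, then
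$d\in Z$. Otherwise $d$ has a tail whose value lies in $E_0$ or in $\gamma-E_0$.
So Lemma \ref{lem:tail} gives
\[
\U\subseteq\{0,\gamma\}\cup\bigcup_uf_u\big(\Pi(Z)\cup E_0\cup(\gamma-E_0)\big),
\]
where $u$ runs over the countably many blocks, including the empty one. By
Proposition \ref{prop:zero} and the countable stability of Hausdorff dimension,
$\dim_H\U\le\dim_H\Pi(Z)$. The theorem now follows from Lemma \ref{lem:dimZ}.
\end{proof}

\section{Explicit formulae in two special cases}\label{sec:examples}

Both cases below are known. The second shows that the vanishing of the dimension
at the Komornik--Loreti constant, on which the argument of \cite{AK2} relies, is
itself covered by the proof above.

\begin{example}
Let $N\ge3$, and let $t$ be a single digit with $(N-1)/2\le t\le N-2$. Then $t$
is admissible, $\beta_L=t+1$, and $Z_t$ is the full shift on the $2t+2-N$ digits
$\ol t,\dots,t$. We recover the formula of \cite[Theorem 7.1]{KL},
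\[
\dim_H\U=\frac{\log(2t+2-N)}{\log\beta}\qquad(t+1\le\beta\le\beta_U).
\]
\end{example}

\begin{example}
Let $N=2$ and $t=10$. Then $\beta_L$ is the golden ratio,
$\theta=1101\,0011\cdots$, and $\beta_U\approx1.787$ is the Komornik--Loreti
constant. Since $Z_t=\{(01)^\infty,(10)^\infty\}$ has zero entropy,
$\dim_H\mathbf U_{\beta,2}=0$ on $[\beta_L,\beta_U]$, as was shown in \cite{GS}.
\end{example}

\end{document}
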